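\documentclass[pra,preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The pinning transition in a trapped Bose gas: superextensive decay of the ground state fidelity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fidelity $F$ between the ground states of a harmonically trapped one-dimensional Bose gas with and without an optical lattice. For every lattice depth and every repulsive coupling we prove that $-\ln F$ is of order $N^2$, where $N$ is the number of atoms. For a Tonks-Girardeau gas in a weak lattice of depth $V_l$, the coefficient of $N^2$ locates the pinning transition. It is of order $V_l^4$ below the pinning particle number, $V_l^3\ln(1/V_l)$ in a window around it, and $V_l^4\ln(1/V_l)$ above it. We obtain the leading constant exactly above the transition, and within a factor of two in the other regimes. The time-averaged Loschmidt echo decays at most exponentially in $N$, so it does not share this scaling.
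\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in tight waveguides realise one-dimensional Bose gases whose interactions can be tuned up to the Tonks-Girardeau (TG) limit \cite{Bloch}. At strong repulsion, an arbitrarily weak lattice with one well per atom pins the gas into a Mott insulator. This transition was predicted in Ref.~\cite{Buchler} and observed in harmonically trapped gases in Ref.~\cite{Haller}.

A general probe of such transitions is the ground state fidelity (GSF) \cite{Zanardi},
$$F=|\langle\Psi|\Phi\rangle|^2,$$
where here $\Psi$ and $\Phi$ are the ground states without and with the lattice. Lelas, \v Seva, Buljan and Goold \cite{Lelas} applied it to the TG gas. In a box they derived a first-order product formula, with a dip at commensurability. In a harmonic trap of frequency $\omega_0$ they found numerically that $F$ drops near
$$N_{pinn}=E_R/\hbar\omega_0,$$
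where $E_R$ is the recoil energy. They also found that the Loschmidt echo follows the GSF.

Other analytical work on this problem concerns uniform systems. It includes the fidelity susceptibility of the sine-Gordon model \cite{DeGrandi} and the exact overlap for hard-core bosons in a staggered potential \cite{Fogarty}, which is exponentially small in $N$. A local perturbation gives only a power law \cite{Anderson}. A decay $e^{-cN^2}$ is known for a change of trap frequency, where scale invariance gives the overlap in closed form \cite{Ares,Vicari}. A lattice destroys that invariance, and we know of no asymptotic result for the trapped pinning problem.

In this work we show that the trap changes the scaling of the GSF. The lattice modifies the equation of state and hence the shape of the cloud, and this gives $-\ln F\asymp N^2$ at any depth and any repulsion (Theorem~\ref{T1}). For the TG gas we then compute how the rate peaks at $N_{pinn}$ (Theorem~\ref{T2}). The rate is $o(V_l^2)$, so the fidelity susceptibility does not detect it.

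The physical picture is imaginary-time hydrodynamics, familiar from the emptiness formation probability \cite{Abanov,Khanikati}, but we do not assume it. The proofs use the exponential weights of Agmon \cite{Agmon} and of Combes and Thomas \cite{CT}, and large deviations of random matrices \cite{BAG}. Concentration bounds for trapped free fermions without a lattice appear in Ref.~\cite{DL}.

\section{The pinning transition in a trapped gas}

Consider $N$ bosons in a harmonic trap and a lattice $V_l\sin^2(kx)$ with an arbitrary offset. We measure lengths in units of $1/k$ and energies in units of $E_R$. Up to a constant,
\begin{equation}
H=\sum_{i=1}^N\left[-\partial_{x_i}^2+2v\cos(2x_i+\phi)+y_i^2\right]+g\sum_{i<j}\delta(x_i-x_j),
\end{equation}
where
$$y_i=x_i/L,\qquad L=2N_{pinn},\qquad v=V_l/4E_R,\qquad 0<g\le\infty .$$
The ground states $\Psi$ (at $v=0$) and $\Phi$ are unique and nonnegative. We let $L\to\infty$ with $N/N_{pinn}\to\nu>0$, and define the rates
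\begin{equation}
\alpha^-=\liminf\frac{-\ln F}{L^2},\qquad \alpha^+=\limsup\frac{-\ln F}{L^2}.
\end{equation}
Any limit $v\to0$ is taken afterwards. Constants $C$ never depend on $L$.

We first need the equation of state. Remove the trap, and take a cell of length $\ell$ whose ends lie at lattice minima. Let $-\ell P_\ell(\mu)$ be the minimum over the particle number $j$ of the ground state energy minus $\mu j$. It is finite, because the Neumann energy of a repulsive pair diverges as its cell shrinks, which makes the energy superlinear in $j$. By superadditivity and subadditivity, the Dirichlet and Neumann pressures converge to convex functions $P^D\le P^N$.

These limits coincide, by Robinson's argument \cite{Robinson}. Reflect a Neumann state through both walls over a distance $b\in\pi\mathbb N$. Multiply it by $\prod_i\chi(x_i)$, where $\chi$ vanishes at the new walls and $\chi(x)^2+\chi(x')^2=1$ for mirror points $x,x'$. The norm and the lattice energy are unchanged, and the interaction does not increase. The kinetic energy increases by at most $Cj/b^2$. Hence $P^D(\mu)\ge P^N(\mu-C/b^2)$ for every such $b$.

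Call the common limit $P$, and let $n=P'$. Define the density profile and chemical potential by
\begin{equation}
\rho(y)=n(\mu-y^2),\qquad \int\rho\,dy=\nu/2 .
\end{equation}
Without the lattice we write $P_0,n_0,\mu_0,\rho_0$.

\begin{lemma}\label{LDA}
Let $u$ be continuous with compact support. Let $\Omega(\mu',u)$ be the lowest energy of $H+\sum_i[u(y_i)-\mu']$ over all particle numbers, and let $E_N$ be the energy of $\Phi$. Then
\begin{gather*}
\frac{\Omega(\mu',u)}{L}\to-\int P(\mu'-y^2-u)\,dy,\qquad
\frac{E_N-\mu N}{L}\to-\int P(\mu-y^2)\,dy,\\
\frac1L\Big\langle\sum_iu(y_i)\Big\rangle_\Phi\to\int u\rho\,dy .
\end{gather*}
\end{lemma}

\emph{Proof.} Cut the line into Dirichlet or Neumann cells of length $\ell$, and replace $y^2+u$ by its maximum or minimum on each cell. Cells at large $|y|$ are empty. Taking $L\to\infty$ and then $\ell\to\infty$ gives the first limit.

For $u=0$ this limit is differentiable in $\mu'$. By concavity, the minimising particle number is therefore $L\int n(\mu'-y^2)dy+o(L)$, which exceeds $N$ if $\mu'>\mu$. Tracing out a surplus particle raises the energy by at most $2v$. Letting $\mu'\downarrow\mu$, and using $E_N\ge\mu N+\Omega(\mu,0)$, gives the second limit.

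Finally, $\epsilon\langle\sum_i u(y_i)\rangle_\Phi\ge\mu N+\Omega(\mu,\epsilon u)-E_N$. Letting $\epsilon\to0$ from both sides gives the third. $\square$

\section{Density profiles and ground state fidelity}

\begin{theorem}\label{T1}
For all $0<g\le\infty$, $v>0$ and $\nu>0$, we have $0<\alpha^-\le\alpha^+<\infty$. That is, $e^{-CN^2}\le F\le e^{-cN^2}$ for large $N$, with $c>0$.
\end{theorem}

\subsection{Upper bound on the GSF}

For a function $f(y)$ put $G=L\sum_if(y_i)$. The Schwarz inequality gives
\begin{equation}
F^{1/2}\le\|e^{G}\Phi\|\,\|e^{-G}\Psi\|.\label{CS}
\end{equation}
We estimate these norms by switching the weight off along an auxiliary time $\tau$. Let
$$B(E,s)=P(E+s)-P(E)-n(E)s .$$

\begin{lemma}\label{tilt}
Let $f(y,\tau)$ be Lipschitz with compact support in $\mathbb R\times[0,\infty)$, and build $G$ from $f(y,0)$. Then
\begin{gather*}
\limsup L^{-2}\ln\|e^G\Phi\|\le\int f(y,0)\rho\,dy+\mathcal C[f],\\
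\mathcal C[f]=\int_0^\infty\!d\tau\!\int dy\,\left[\rho f_y^2+B(\mu-y^2,f_y^2-f_\tau)\right].
\end{gather*}
\end{lemma}

\emph{Proof.} By mollification we may take $f$ smooth. Let $G_\tau=L\sum_if(y_i,\tau)$ and $M(\tau)=\ln\|e^{G_\tau}\Phi\|$. Take averages in the normalised state $e^{G_\tau-M}\Phi$. Integration by parts gives
$$\langle H-E_N\rangle=\langle|\nabla G_\tau|^2\rangle=\Big\langle\sum_if_y^2\Big\rangle .$$
With $u=f_\tau-f_y^2$, it follows that
$$\frac{M'}{L}=\Big\langle\sum_if_\tau\Big\rangle=\Big\langle H-E_N+\sum_iu\Big\rangle\ge\mu N+\Omega(\mu,u)-E_N .$$
Since $M=0$ for large $\tau$, Lemma~\ref{LDA} and dominated convergence give
$$\limsup\frac{M(0)}{L^2}\le\iint\left[P(\mu-y^2-u)-P(\mu-y^2)\right]dy\,d\tau .$$
Separating the term linear in $u$ gives the claim. $\square$

Let $\mathcal C_0$ be the same functional without the lattice, and let $\delta\rho=\rho-\rho_0$. Equation (\ref{CS}) becomes
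\begin{equation}
-\alpha^-/2\le\int f(y,0)\,\delta\rho\,dy+\mathcal C[f]+\mathcal C_0[-f].\label{master}
\end{equation}
A convex function has at most countably many kinks, so $\mathcal C[\epsilon f]$ and $\mathcal C_0[-\epsilon f]$ are $o(\epsilon)$. Hence $\alpha^->0$ unless $\delta\rho=0$ almost everywhere.

Suppose that $\delta\rho=0$. Then $P(\mu-t)=P_0(\mu_0-t)$ for all $t\ge0$. Let $E_b$ be the bottom of the lowest Bloch band. The pressure $P$ vanishes below $E_b$, and above $E_b$ it is at least the TG pressure, which is positive. Matching the thresholds gives $P(E_b+s)=P_0(s)$ for small $s>0$.

The dilute Lieb-Liniger gas has energy density $\pi^2n^3/3$ to leading order \cite{LL}. Comparison with the TG gas then gives
$$P_0(s)=\frac{2+o(1)}{3\pi}s^{3/2},\qquad P(E_b+s)\ge\sqrt{m^*}\,\frac{2+o(1)}{3\pi}s^{3/2}.$$
Here $m^*=\overline{u_b^2}\;\overline{u_b^{-2}}$ is the effective mass in units of the bare mass. The function $u_b$ is the periodic state at $E_b$, and bars denote averages over a period. As $u_b$ is not constant, $m^*>1$. This is a contradiction, so $\alpha^->0$.

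\subsection{Lower bound on the GSF}

Here we take $g<\infty$. The case $g=\infty$ follows from Lemma~\ref{KL} below. Let $\mathcal K(x,x')$ be the kernel of $e^{-LH}$ on $\mathbb R^N$. Jensen's inequality applied to $\Phi=e^{LE_N}\mathcal K\Phi$ gives
\begin{equation}
\ln\Phi(x)\ge LE_N+\int\Phi(x')^2\left[\ln\mathcal K(x,x')-\ln\Phi(x')\right]dx'.\label{jensen}
\end{equation}
We have $|E_N|\le CN$, and the kinetic and trap energies are also $O(N)$. The logarithmic Sobolev inequality then gives $\int\Phi^2\ln\Phi\le CN$.

In the Feynman-Kac formula, centre the Brownian bridge on the path
$$X(\tau)=x'+(1-\tau/L)^{2/3}(x-x').$$
The Cameron-Martin formula and Jensen's inequality give
$$\ln\mathcal K\ge-\frac N2\ln(4\pi L)-\frac{|x-x'|^2}{3L}-\int_0^L\mathbb E\,\mathcal V\big(X(\tau)+\beta(\tau)\big)\,d\tau ,$$
where $\beta$ is the bridge from $0$ to $0$ and $\mathcal V$ is the total potential.

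Average over $x'$ with weight $\Phi^2$, and over $x$ with the density $\mathcal P$ of independent centred Gaussians of variance $L^2$. The displacement, trap and lattice terms are $O(NL)$. The relative coordinate of a pair has probability density at most $CL^{-1}(1-\tau/L)^{-2/3}$. This is integrable in $\tau$, so the interaction term is $O(gN^2)$.

Thus $\int\mathcal P\ln\Phi\ge-CN^2$, and the same holds for $\Psi$. One more use of Jensen's inequality gives
$$\ln\langle\Psi|\Phi\rangle\ge\int\mathcal P\ln(\Psi\Phi/\mathcal P)\ge-CN^2,$$
as required.

\section{The Fermi-Bose mapping and bounds on the fidelity}

From now on $g=\infty$. By the Fermi-Bose mapping \cite{Girardeau}, $\Phi$ is the modulus of the Slater determinant of the lowest $N$ eigenstates $\varphi_j$ of
$$h=-\partial_x^2+2v\cos(2x+\phi)+y^2 .$$
Also $n(E)=p(E)/\pi$, where $p$ is the Bloch momentum in the extended zone scheme. It is constant across gaps and zero below $E_b$. In particular, $\rho_0=\pi^{-1}(\nu-y^2)_+^{1/2}$.

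Without the lattice,
$$\Psi^2=Z^{-1}\prod_{i<j}(y_i-y_j)^2\,e^{-L\sum_iy_i^2}$$
is the eigenvalue density of the Gaussian unitary ensemble. For densities $\tilde\rho$ of mass $\nu/2$, let
$$J[\tilde\rho]=\int y^2\tilde\rho\,dy-\iint\ln|y-y'|\,\tilde\rho(y)\tilde\rho(y')\,dy\,dy'.$$
We use two facts from Ref.~\cite{BAG}. First, $\ln Z=-L^2J[\rho_0]+o(L^2)$. Second, the empirical density $L^{-1}\sum_i\delta(y-y_i)$ obeys a large deviation principle with speed $L^2$ and rate function $I=J-J[\rho_0]$.

Expanding about $\rho_0$, and writing $\hat f(\xi)=\int e^{i\xi y}f\,dy$, we have
\begin{equation}
I[\tilde\rho]=\int_0^\infty\big|\widehat{\tilde\rho-\rho_0}\big|^2\frac{d\xi}{\xi}+\int U\tilde\rho\,dy,\qquad U(y)=2\int_0^{|y|}(t^2-\nu)_+^{1/2}dt .\label{I}
\end{equation}
Varadhan's lemma, $U\ge0$ and completion of the square give, for smooth compactly supported $f$,
\begin{equation}
\limsup L^{-2}\ln\|e^{-G}\Psi\|\le-\int f\rho_0\,dy+\frac1{2\pi^2}\int_0^\infty\xi|\hat f|^2d\xi .\label{GUE}
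\end{equation}

\begin{lemma}\label{KL}
For every $v$ and $\nu$, $\alpha^+\le I[\rho]$.
\end{lemma}

\emph{Proof.} Jensen's inequality gives $-\ln F\le\int\Phi^2\ln(\Phi^2/\Psi^2)$. Let $K(x,x')=\sum_{j\le N}\varphi_j(x)\varphi_j(x')$ and $\varrho(x)=K(x,x)$. The occupied levels are bounded uniformly in $L$, so Mehler's formula gives
$$\varrho(x)\le Ce^{-h}(x,x)\le Ce^{-y^2/2}.$$
By Hadamard's inequality $\Phi^2\le C^N/N!$, so $\int\Phi^2\ln\Phi^2\le CN$.

The pair density is $\varrho\varrho-K^2$. Its exchange part contributes to $-\int\Phi^2\ln\Psi^2$ the amount
$$\iint K^2\ln|y-y'|\,dx\,dx'\le2\int\varrho\,|y|\,dx=O(N).$$
Therefore
$$-\ln F\le L^2J[\varrho(L\,\cdot)]+\ln Z+O(N).$$
The weak convergence in Lemma~\ref{LDA} and the Gaussian bound imply $J[\varrho(L\,\cdot)]\to J[\rho]$. This proves the lemma and completes Theorem~\ref{T1}. $\square$

Where $\mu-y^2$ lies in a band gap, the cloud has a Mott plateau, as for trapped hard-core lattice bosons \cite{Rigol}. A plateau suppresses the transfer of atoms across it, which Lemma~\ref{tilt} does not capture. Let $\kappa(z)$ be the decay constant of the Bloch solutions at complex energy $z$.

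\begin{lemma}\label{rigid}
Let $f(y)$ be smooth with compact support, and suppose that $|f'(y)|<\kappa(\mu-y^2)$ on the support of $f'$. Then
$$\limsup L^{-2}\ln\|e^G\Phi\|\le\int f\rho\,dy .$$
\end{lemma}

\emph{Proof.} A bounded energy window contains $O(L)$ levels of $h$. We can therefore choose $\mu_L\to\mu$ at distance at least $L^{-3/2}$ from the spectrum. Let $\Pi$ project on the levels below $\mu_L$. Their number is $N'=N+o(L)$, by the proof of Lemma~\ref{LDA}.

Write $\Pi$ as a resolvent integral over a large fixed rectangle whose right side lies on ${\rm Re}\,z=\mu_L$. The Thouless formula \cite{AS} gives $\kappa(E+i\eta)\ge\kappa(E)$, and $\kappa$ is large on the other three sides. Thus $\kappa(z-y^2)-|f'(y)|$ has a positive lower bound for $z$ on the contour and $y$ in a compact neighbourhood $S$ of the support of $f'$.

Put $a(x)=Lf(x/L)$ and
$$A=e^a(h-z)e^{-a}=-(\partial_x-f'(y))^2+2v\cos(2x+\phi)+y^2-z .$$
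Freeze $y\in S$ in this expression. The resulting periodic operator has a uniformly bounded inverse $L^2\to H^1$, because the periodic Green function decays at the rate $\kappa(z-y^2)$. Freezing $y$ on a partition of unity of width $\sqrt L$ in $x$ produces errors $O(L^{-1/2})$ in $H^1$. Hence
$$\|u\|_{H^1}\le C\|Au\|\qquad\hbox{for $u$ supported in $LS$.}$$

Choose smooth cutoffs $\zeta(y),\chi(y)\in[0,1]$ as follows. The function $\zeta$ is supported in $S$ and equals $1$ near the support of $1-\chi$. The function $\chi$ is a finite sum of pieces on whose supports $f$ is constant. On those pieces $A=h-z$, whose inverse $L^2\to H^1$ has norm $O(L^{3/2})$. Commutators with the cutoffs are $O(1/L)$. For every $u$ in the domain we obtain
\begin{align*}
\|\zeta u\|_{H^1}&\le C\|Au\|+CL^{-1}\|\chi u\|_{H^1},\\
\|\chi u\|_{H^1}&\le CL^{3/2}\left(\|Au\|+L^{-1}\|\zeta u\|_{H^1}\right).
\end{align*}
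Inserting the first inequality in the second gives $\|A^{-1}\|\le CL^{3/2}$ for large $L$. Hence $\|e^a\Pi e^{-a}\|\le CL^{3/2}$.

Let $\Phi'$ be the $N'$-particle ground state. The $N'$th exterior power of $e^a\Pi e^{-a}$ has rank one, and its norm is
$$\|e^G\Phi'\|\,\|e^{-G}\Phi'\|\le(CL^{3/2})^{N'}=e^{o(L^2)}.$$
Jensen's inequality gives $\|e^{-G}\Phi'\|\ge e^{-\langle G\rangle_{\Phi'}}$. With Lemma~\ref{LDA}, this proves the claim for $\Phi'$.

Finally, $\|e^G\Phi\|^2$ is the Gram determinant of the functions $e^a\varphi_j$. Each added orbital multiplies it by a factor between $e^{-2\|a\|_\infty}$ and $e^{2\|a\|_\infty}$. Passing from $N'$ to $N$ therefore changes its logarithm by $o(L^2)$. $\square$

\section{Pinning transition for the TG gas in a weak lattice: ground state fidelity}

\subsection{The three regimes}

Define
\begin{equation}
\mathcal A(\nu)=\frac1{16(1-\nu)}\ln\frac{(1+\sqrt{1-\nu})^2}{4\sqrt{1-\nu}},\qquad
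Q(\sigma)=\frac1{2\pi}\int_{\max(\sigma,-1)}^1\sqrt{\frac{1-t^2}{t-\sigma}}\,dt ,
\end{equation}
with $Q=0$ for $\sigma\ge1$.

\begin{theorem}\label{T2}
For the TG gas, the following hold as $v\to0$.

(a) Below the transition, for fixed $\nu<1$,
$$\left(\tfrac12-o(1)\right)\mathcal A(\nu)\,v^4\le\alpha^\pm\le(1+o(1))\,\mathcal A(\nu)\,v^4 .$$

(b) In the window $\nu=1+\sigma v$, for fixed $\sigma<1$,
$$\left(\tfrac14-o(1)\right)Q(\sigma)^2\,v^3\ln\frac1v\le\alpha^\pm\le\left(\tfrac12+o(1)\right)Q(\sigma)^2\,v^3\ln\frac1v .$$
For fixed $\sigma\ge1$, $\alpha^\pm=o(v^3\ln(1/v))$.

(c) Above the transition, for fixed $\nu>1$,
$$\alpha^\pm=(1+o(1))\,\frac{v^4\ln(1/v)}{32(\nu-1)} .$$
\end{theorem}

The rate in (b) exceeds the rate at any fixed $\nu\ne1$ by a factor of order at least $1/v$. The GSF therefore locates $N_{pinn}$ with a relative precision of order $v$.

The function $Q$ measures the excess number of atoms that the lattice collects near the centre. Its slope diverges at $\sigma=-1$, where a Mott plateau first appears and $Q=2\sqrt2/3\pi$. It vanishes at $\sigma=1$, where a compressible core splits the plateau in two.

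\subsection{Analysis of the density profile}

Here we evaluate $I[\rho]$, which gives all the upper bounds in Theorem~\ref{T2}.

The Hill discriminant $\cos\pi p$ is entire in $(E,v^2)$ \cite{Magnus}. Inverting the cosine shows that $p^2$ continues analytically in $(E,v^2)$ for $E<1$ and small $v$. The same is true of $(p-j)^2$ near $E=j^2$. In the gaps these continuations equal $-\kappa^2$. Their first coefficients follow from the expansion $E=p^2+v^2/[2(p^2-1)]+O(v^4)$ for noninteger $p$ \cite{DLMF}:
\begin{align}
p^2&=(E-E_b)\left[1+\frac{v^2}{2(1-E)}+O(v^4)\right],\qquad E_b=-\frac{v^2}2+O(v^4),\label{low}\\
(p-j)^2&=(\sqrt E-j)^2+\frac{v^2(\sqrt E-j)}{2\sqrt E\,(1-E)}+O(v^4).
\end{align}
For $j\ge2$, completing the square gives $p=\sqrt E+O(v^2)$. For $j=1$, the Weierstrass preparation theorem gives
\begin{equation}
(p-1)^2=\frac{\beta(E)^2}4\left[(E-E_c)^2-v_c^2\right].\label{gap}
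\end{equation}
Here $E_c=1+O(v^2)$, $v_c=v+O(v^3)$, and $\beta=2/(1+\sqrt E)+O(v^2)$ is analytic.

Put $w(u)={\rm sgn}(u)(u^2-1)_+^{1/2}-u$, so that $|w(u)|\le\min(1,1/|u|)$. The formulas above combine into
$$p(E)=(E-E_b)_+^{1/2}+\frac{v_c}2\,w\!\left(\frac{E-E_c}{v_c}\right)+O(v^2),$$
uniformly for bounded $E$. With $\nu'=\mu-E_b$ and $b=\mu-E_c$, we may thus write $\delta\rho=\rho_s+\rho_c+\rho_r$, where
$$\rho_s=\frac{(\nu'-y^2)_+^{1/2}-(\nu-y^2)_+^{1/2}}\pi,\qquad
\rho_c=\frac{v_c}{2\pi}w\!\left(\frac{b-y^2}{v_c}\right),\qquad|\rho_r|\le\frac{Cv^2}{1+y^2}.$$

The function $w$ is the principal value integral $w(u)=-\pi^{-1}\int_{-1}^1\sqrt{1-t^2}\,(u-t)^{-1}dt$. Transforming in $y$ gives, for $\xi\ge0$,
\begin{equation}
\hat\rho_c(\xi)=\frac1{2\pi}\int_{-v_c}^{v_c}\sqrt{v_c^2-t^2}\;{\rm Re}\,\frac{e^{-\xi\sqrt{t-b}}}{\sqrt{t-b}}\,dt,\qquad
\hat\rho_c(0)=v_c^{3/2}Q(b/v_c).\label{FT}
\end{equation}
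The function $Q$ is bounded and continuous, and is $O(|\sigma|^{-1/2})$ as $\sigma\to-\infty$. The condition $\int\delta\rho=0$ therefore gives $\nu'-\nu=O(\eta)$, where $\eta=v^{3/2}$ in case (b) and $\eta=v^2$ in cases (a) and (c). It follows that the term $\int U\rho$ in (\ref{I}) is $O(\eta^3)$ and can be dropped.

\emph{Case (a).} Put $y=\sqrt\nu\cos\theta$. By (\ref{low}), $\delta\rho/v^2$ converges in $L^{3/2}$, and so in logarithmic energy, to a function $D$ with
$$D\,|dy|=\left[{\rm const}+\frac1{4\pi(1-\nu\sin^2\theta)}\right]d\theta .$$
Its Chebyshev moments $d_j=\int D\cos j\theta\,|dy|$ vanish for $j=0$ and for odd $j$. The others are
$$d_{2j}=\frac{(-q)^j}{4\sqrt{1-\nu}},\qquad q=\frac{1-\sqrt{1-\nu}}{1+\sqrt{1-\nu}}.$$
Using $\ln|2\cos\theta-2\cos\theta'|=-2\sum_{j\ge1}\cos j\theta\cos j\theta'/j$, we find
\begin{equation}
I[\rho]/v^4\to2\sum_{j\ge1}d_j^2/j=\mathcal A(\nu).\label{Ia}
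\end{equation}

\emph{Cases (b) and (c).} We have $\hat\rho_s=\frac12\int_\nu^{\nu'}J_0(\xi\sqrt t)\,dt=O(\eta(1+\xi)^{-1/2})$, with $J_0$ the Bessel function. Also $\rho_r=O(v^2)$ in $L^1\cap L^2$. Both therefore contribute $O(\eta^2)$ to the integral over $\xi>1$ in (\ref{I}).

The transform of $\delta\rho$ is $O(\eta)$ on the real line and vanishes at $0$. As $\delta\rho$ has bounded support, Bernstein's inequality shows that the transform is $O(\eta\xi)$. The range $\xi<1$ thus contributes $O(\eta^2)$ too. Only $\rho_c$ can produce a logarithm.

In case (b), $b/v_c\to\sigma$. Equation (\ref{FT}) gives $|\hat\rho_c(\xi)-\hat\rho_c(0)|\le Cv^2\xi$. Since $\|\rho_c\|_2^2=O(v^{5/2})$, the range $\xi>v^{-1/2}$ contributes $O(v^3)$. Integrating over $1<\xi<v^{-1/2}$ gives
\begin{equation}
I[\rho]=\left[\tfrac12Q(\sigma)^2+o(1)\right]v^3\ln(1/v).
\end{equation}

In case (c), $b\to\nu-1$, and (\ref{FT}) gives
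\begin{equation}
\hat\rho_c(\xi)=-\frac{v^2}{4\sqrt b}\left[\sin(\xi\sqrt b)+O(v+v\xi)\right].\label{rc}
\end{equation}
Since $\|\rho_c\|_2^2=O(v^3)$, the range $\xi>1/v$ contributes $O(v^4)$. Integrating over $1<\xi<1/v$ gives
\begin{equation}
I[\rho]=(1+o(1))\frac{v^4\ln(1/v)}{32(\nu-1)}.
\end{equation}

\subsection{Analysis of the GSF via exponential weights}

It remains to prove the lower bounds in Theorem~\ref{T2}.

\emph{Case (a).} In (\ref{master}) take
$$f=-v^2\sum_{j=1}^{j_0}\frac{d_j}j\,T_j(y/\sqrt\nu)\,e^{-2j\tau},$$
with $T_j$ the Chebyshev polynomials. Cut $f$ off outside the cloud and at large $\tau$, which changes the leading term arbitrarily little.

We have $B(E,s)=s^2\int_0^1(1-t)\,n'(E+ts)\,dt$. By (\ref{low}), $n'\to n_0'$ and $n'(E)\le C(E-E_b)^{-1/2}$ above $E_b$. The integrands are therefore uniformly integrable at the edges of the cloud. To leading order, both $\mathcal C[f]$ and $\mathcal C_0[-f]$ equal
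$$\frac1\pi\int_0^\infty d\tau\int_0^\pi d\theta\left(f_\theta^2+\frac{f_\tau^2}4\right)=v^4\sum_{j\le j_0}\frac{d_j^2}{4j}.$$
The linear term is $-v^4\sum_{j\le j_0}d_j^2/j$ to leading order. Hence $\liminf\alpha^-/v^4\ge\sum_{j\le j_0}d_j^2/j$. By (\ref{Ia}), this tends to $\mathcal A/2$ as $j_0\to\infty$.

\emph{Case (b).} Fix a small $r_1$ and a large $R$. Put $r_0=R\sqrt v$ and $r=(y^2+4\tau^2)^{1/2}$, and take
$$f=-\lambda\ln_+\frac{r_1}{\max(r,r_0)},\qquad\lambda=\tfrac12v^{3/2}Q(\sigma),\qquad\Lambda=\ln\frac{r_1}{r_0}.$$
On $|y|\le r_1$ we have $\rho_s+\rho_r=O(v^{3/2})$. For $|y|\ge r_0$ we have $|\rho_c|\le Cv^2/y^2$. Hence
$$\int f(y,0)\,\delta\rho\,dy=-(2+o(1))\lambda^2\Lambda .$$

Let $s=f_y^2-f_\tau$, so that $|s|\le C\lambda/\max(r,r_0)\le Cv/R$. For $r_0\le|y|\le r_1$, the energy $\mu-y^2$ lies at least $R^2v/2$ below $E_c$. Equation (\ref{gap}) then gives $n'\le(1+\epsilon)/2\pi$ at all energies entering $B$. It also gives $\rho\le(1+\epsilon)/\pi$ on all of $|y|\le r_1$. Here $\epsilon$ can be made arbitrarily small by choosing $r_1$ and $R$, and then taking $v$ small.

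In the strip $|y|\le r_0$, Eq.~(\ref{gap}) gives $|n(E+s)-n(E)|\le C(|s|+\sqrt{v|s|})$. The integral of $B$ over this strip is thus at most
$$C\left(\lambda^2+v^{1/2}\lambda^{3/2}r_0^{1/2}\right)=O(v^3).$$
Since $f_y=O(v)$, the terms of higher order in $f_y$ are negligible, and
$$\mathcal C[f]\le\frac{1+2\epsilon}\pi\iint\left(f_y^2+\frac{f_\tau^2}4\right)dy\,d\tau+O(v^3)=\frac{1+2\epsilon}2\lambda^2\Lambda+O(v^3).$$
The same bound holds for $\mathcal C_0[-f]$. Equation (\ref{master}) gives $\alpha^-\ge2(1-3\epsilon)\lambda^2\Lambda$ for small $v$. As $\Lambda=\frac12\ln(1/v)+O(1)$, this is the claim.

\emph{Case (c).} There are now two plateaus, $|y^2-b|<v_c$. By (\ref{gap}), on these
$$\kappa=\tfrac12\beta\left[v_c^2-(b-y^2)^2\right]^{1/2}.$$
The integral of $\kappa$ across one plateau is $(1+o(1))\pi v^2/(8\sqrt b)$.

We can therefore choose an even function $f(y)$ that satisfies the hypothesis of Lemma~\ref{rigid} and has the following shape. It equals
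$$f_0=(1+o(1))\frac{\pi v^2}{8\sqrt b}$$
between the plateaus, falls monotonically across them, and vanishes outside. Then
$$\hat f(\xi)=\frac{2f_0}\xi\left[\sin(\xi\sqrt b)+O(v\xi)\right],\qquad\|f'\|_2^2=O(v^3).$$
Splitting the integrals at $\xi=1$ and $\xi=1/v$ as before, and using (\ref{rc}), we obtain
$$\int f\,\delta\rho\,dy=-\frac{f_0v^2}{4\pi\sqrt b}\ln\frac1v+O(v^4),\qquad
\frac1{2\pi^2}\int_0^\infty\xi|\hat f|^2d\xi=\frac{f_0^2}{\pi^2}\ln\frac1v+O(v^4).$$
By (\ref{CS}), (\ref{GUE}) and Lemma~\ref{rigid}, $-\alpha^-/2$ is at most the sum of these two expressions. Thus
$$-\frac{\alpha^-}2\le\left(-\frac1{32}+\frac1{64}+o(1)\right)\frac{v^4}b\ln\frac1v .$$
This matches the upper bound and completes the proof of Theorem~\ref{T2}. $\square$

The two bounds meet in case (c) because the tunnelling exponent of a plateau is, to leading order, exactly the value of $f_0$ that minimises this sum. The plateaus fix the number of atoms between them in $\Phi$, so the whole mismatch must come from a rare fluctuation of $\Psi$.

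\section{The Loschmidt echo after a sudden lattice quench}

Suppose that the TG gas starts in $\Psi$ and the lattice is switched on suddenly. The echo is $\mathcal L(t)=|\langle\Psi|e^{-iHt}|\Psi\rangle|^2$. Let $p_a$ be the weights of $\Psi$ in an eigenbasis of $H$. The ground state has weight $F$ and contributes $F^2$ to the long-time average $\overline{\mathcal L}$.

Degeneracies can only increase this average. Jensen's inequality and the Gibbs variational principle therefore give
$$-\ln\overline{\mathcal L}\le-\ln\sum_ap_a^2\le-\sum_ap_a\ln p_a\le\langle\Psi|H|\Psi\rangle+\ln{\rm Tr}\,e^{-H}.$$
The oscillator levels are $(2j+1)/L$, so $\langle\Psi|H|\Psi\rangle\le N^2/L+2vN$. Moreover,
$${\rm Tr}\,e^{-H}\le({\rm Tr}\,e^{-h})^N/N!,\qquad{\rm Tr}\,e^{-h}\le e^{2v}L/2 .$$
With $\nu=2N/L$, we obtain
\begin{equation}
\overline{\mathcal L}\ge\exp\left[-N\left(1+4v+\nu/2-\ln\nu\right)\right].
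\end{equation}
By Theorem~\ref{T1}, the averaged echo eventually exceeds every fixed positive power of $F$. The correspondence between the two quantities seen for small clouds in Ref.~\cite{Lelas} does not extend to their scaling with $N$.

\section{Conclusion}

We have shown that an optical lattice makes the GSF of a harmonically trapped Bose gas decay as $e^{-\Theta(N^2)}$, for every depth and every repulsion. The cause is the change of the density profile. For the TG gas in a weak lattice, the rate peaks at the pinning transition, where it is of order $V_l^3\ln(1/V_l)$. Above the transition its leading asymptotics is exact, and is set by tunnelling through the Mott plateaus. The averaged Loschmidt echo decays at most exponentially.

Two points remain open. We have not proved that $\alpha^-=\alpha^+$ at fixed depth. Below the transition and in the critical window, our constants differ by a factor of two. We expect the lower ones to be exact. As a heuristic check, inserting the effective mass $m^*\approx1+v^2/2$ in the oscillator overlap of Ref.~\cite{Vicari} gives the rate $\nu^2v^4/512$, which is the small-$\nu$ limit of $\mathcal A(\nu)v^4/2$. All our rates are asymptotic in $N$, and we make no claim about their accuracy for the few tens of atoms per tube in Ref.~\cite{Haller}.

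\begin{thebibliography}{99}
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. {\bf 80}, 885 (2008).
\bibitem{Buchler} H. P. B\"uchler, G. Blatter, and W. Zwerger, Phys. Rev. Lett. {\bf 90}, 130401 (2003).
\bibitem{Haller} E. Haller {\it et al.}, Nature {\bf 466}, 597 (2010).
\bibitem{Zanardi} P. Zanardi and N. Paunkovi\'c, Phys. Rev. E {\bf 74}, 031123 (2006).
\bibitem{Lelas} K. Lelas, T. \v Seva, H. Buljan, and J. Goold, arXiv:1205.3151.
\bibitem{DeGrandi} C. De Grandi, V. Gritsev, and A. Polkovnikov, Phys. Rev. B {\bf 81}, 012303 (2010).
\bibitem{Fogarty} T. Fogarty, A. Usui, T. Busch, A. Silva, and J. Goold, arXiv:1704.07659.
\bibitem{Anderson} P. W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).
\bibitem{Ares} F. Ares, K. S. Gupta, and A. R. de Queiroz, arXiv:1703.05363.
\bibitem{Vicari} E. Vicari, arXiv:1902.01567, Eq.~(17).
\bibitem{Abanov} A. G. Abanov, arXiv:cond-mat/0504307.
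\bibitem{Khanikati} B. A. Khanikati and A. G. Abanov, arXiv:2608.26640.
\bibitem{Agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{BAG} G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields {\bf 108}, 517 (1997).
\bibitem{DL} A. Deleporte and G. Lambert, arXiv:2109.02121.
\bibitem{Robinson} D. W. Robinson, {\it The Thermodynamic Pressure in Quantum Statistical Mechanics} (Springer, 1971).
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{Rigol} M. Rigol and A. Muramatsu, arXiv:cond-mat/0409132.
\bibitem{AS} J. Avron and B. Simon, Duke Math. J. {\bf 50}, 369 (1983).
\bibitem{Magnus} W. Magnus and S. Winkler, {\it Hill's Equation} (Interscience, 1966).
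\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Eq.~28.15.1.
\end{thebibliography}

\end{document}
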